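\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homology embeds in the characteristic algebra]{A short proof that the homology of a DGA embeds in its characteristic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitroglou Rizell proved that the homology of a semifree noncommutative differential graded algebra with an action filtration embeds in its characteristic algebra. We give a short proof which uses only linear algebra and the Leibniz rule: we adjoin new elements that kill the homology, and extend left multiplication to them one generator at a time. We also show by an example that the theorem fails without the filtration.
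\end{abstract}

\maketitle

\section{Introduction}
Legendrian contact homology, due to Chekanov \cite{Che} and to Eliashberg, Givental and Hofer \cite{EGH}, assigns a differential graded algebra (DGA) to a Legendrian submanifold. The underlying algebra is free on the Reeb chords, and the differential strictly lowers their length, or action. Such DGAs are hard to compare directly. Ng \cite{Ng} therefore proposed to study the {\bf characteristic algebra}
\[ \cC:=\cA/\cI, \qquad \cI:=\cA\,\partial(\cA)\,\cA, \]
of a DGA $(\cA,\partial)$. The ideal $\cI$ is usually much larger than the space of boundaries. Dimitroglou Rizell \cite{DR} showed that it nevertheless contains no cycles other than the boundaries. The purpose of this note is to give a simpler proof of that fact.

\subsection{Main results}
By a {\bf DGA with action filtration} we mean a finitely generated semifree DGA over a field which satisfies condition (F) of Section \ref{sec:setup}. This is the setting of \cite{DR}.

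\begin{theorem}[{\cite[Theorem 1.1]{DR}}]
\label{thm:main}
For every DGA $(\cA,\partial)$ with action filtration, the unital algebra map
\[ H(\cA,\partial)\to\cC, \qquad [x]\mapsto x+\cI, \]
is injective.
\end{theorem}

Since the map is unital, this has the following consequence.

\begin{corollary}[{\cite[Corollary 1.2]{DR}}]
\label{cor:main}
For a DGA with action filtration, $\cC=0$ is equivalent to $H(\cA,\partial)=0$.
\end{corollary}

The whole proof is contained in Section \ref{sec:proof}, and it relies on no outside results. We embed $\cA$ in an acyclic DG module $M$ whose differential $d$ takes values in $\cA$. The Leibniz rule then forces $\cI M\subset\cA$. Hence, if $de=1$, a homogeneous cycle $x\in\cI$ has the primitive $\pm xe$, which lies in $\cA$.

Whether the filtration is needed was left open in \cite[Section 1.1]{DR}. In Section \ref{sec:example} we show that it is needed, even for Corollary \ref{cor:main}. That section plays no role in the proof of Theorem \ref{thm:main}.

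\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It converts the action into an integer-valued degree function and applies Cohn's weak algorithm \cite{Coh}. An induction with minimal remainders then shows that a left ideal generated by finitely many boundaries has a free basis of boundaries \cite[Proposition 4.1]{DR}. Our argument needs neither a degree function nor division, and it bypasses this statement about left ideals, which we do not reprove.

The idea behind the construction of $M$ is classical. The quotient $M/\cA$ is a shifted copy of $H(\cA,\partial)$, so we are transferring the action of $\cA$ on itself to an action on its homology. This is an elementary case of the homotopy invariance principle of Boardman and Vogt \cite{BV}, by which structures governed by a cofibrant object transfer along homotopy equivalences; see Markl \cite{Mar} and Berger and Moerdijk \cite[Theorem 3.5]{BM}. Choosing primitives one generator at a time is the usual lifting argument for semifree algebras, familiar from \cite{Sul}. Our contribution is the observation that this transfer implies Theorem \ref{thm:main}, and that it takes only a few lines when carried out on $M$.

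\section{A DGA without an action filtration}
\label{sec:example}
The conventions used here are collected in Section \ref{sec:setup}. The following example is built around the Maurer--Cartan equation $\partial x=x^2$, which holds for $x=at$.

\begin{example}
\label{ex:main}
Over any field $\kk$, take the free algebra $\cA=\langle a,b,c,p,q,t\rangle$ with degrees $|a|=-1$, $|p|=|q|=|t|=0$ and $|b|=|c|=1$. Set
\begin{align*}
\partial t&=0, & \partial b&=t, & \partial c&=1-qtp,\\
\partial a&=ata, & \partial p&=atp, & \partial q&=-qta.
\end{align*}
The derivation $\partial^2$ vanishes on $t$ and $b$, and also on the other generators:
\begin{align*}
\partial^2a&=(ata)ta-at(ata)=0, & \partial^2p&=(ata)tp-at(atp)=0,\\
\partial^2q&=(qta)ta-qt(ata)=0, & \partial^2c&=(qta)tp-qt(atp)=0.
\end{align*}
Thus $(\cA,\partial)$ is a finitely generated semifree DGA.
\end{example}

\begin{proposition}
The DGA of Example \ref{ex:main} has $\cC=0$ but $H(\cA,\partial)\neq0$.
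\end{proposition}

\begin{proof}
We have $1=\partial(c)+q\,\partial(b)\,p\in\cI$, so $\cC=0$.

Let $V$ have a basis $v_1,v_2,v_3$ in degrees $1,0,0$. Write $E_{ij}$ for the matrix unit sending $v_j$ to $v_i$. Give $V$ the differential $d=E_{21}$, and let $\cA$ act by
\[ a=E_{21},\quad b=c=E_{12},\quad p=E_{23},\quad q=E_{32},\quad t=E_{11}+E_{22}. \]
As operators on $V$,
\begin{align*}
dt-td&=0, & da+ad&=0=ata,\\
db+bd&=t, & dp-pd&=0=atp,\\
dc+cd&=1-E_{33}=1-qtp, & dq-qd&=-E_{31}=-qta.
\end{align*}
These identities are the Leibniz rule \eqref{eq:leibniz} for the six generators, so $V$ is a DG module. If $1=\partial y$ for some $y\in\cA$, then $v_3=d(yv_3)$, because $dv_3=0$. But the image of $d$ is $\kk v_2$. Hence $1$ is not a boundary.
\end{proof}

\section{The algebraic setup}
\label{sec:setup}
Let $\kk$ be a field. Gradings take values in $\ZZ/\mu\ZZ$, where $\mu=0$ is allowed. As usual, the signs $(-1)^{|x|}$ presuppose that $\mu$ is even or that $\kk$ has characteristic two. An element whose degree occurs in a formula is taken to be homogeneous.

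\subsection{Semifree DGAs}
A finitely generated {\bf semifree DGA} is a free associative unital $\kk$-algebra $\cA=\langle a_1,\dots,a_m\rangle$ on homogeneous generators, together with a linear map $\partial$ of degree $-1$ such that $\partial^2=0$ and
\[ \partial(xy)=\partial(x)y+(-1)^{|x|}x\,\partial(y). \]
An {\bf action filtration} consists of real numbers $\ell(a_i)>0$, extended additively to words, such that:
\begin{enumerate}
\item[(F)] Every word that occurs in $\partial a_i$ has action less than $\ell(a_i)$.
\end{enumerate}
Number the generators so that $\ell(a_1)\le\dots\le\ell(a_m)$, and put $\cA^i:=\langle a_1,\dots,a_i\rangle$, with $\cA^0=\kk$. Actions are positive, so by (F) every letter that occurs in $\partial a_i$ has action less than $\ell(a_i)$. Therefore
\begin{equation}
\label{eq:triangular}
\partial a_i\in\cA^{i-1}, \qquad i=1,\dots,m.
\end{equation}
In particular, each $\cA^i$ is a sub-DGA. We use the filtration only through \eqref{eq:triangular}.

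\subsection{DG modules}
A {\bf DG module} over a DGA is a graded unital left module $M$ with a linear map $d$ of degree $-1$ such that $d^2=0$ and
\begin{equation}
\label{eq:leibniz}
d(xv)=\partial(x)v+(-1)^{|x|}x\,dv
\end{equation}
for all $x$ in the DGA and all $v\in M$. It suffices to check \eqref{eq:leibniz} when $x$ is a generator. Indeed, if it holds for $x$ and for $y$, then
\[ d(xyv)=\partial(x)yv+(-1)^{|x|}x\,\partial(y)v+(-1)^{|x|+|y|}xy\,dv, \]
which is \eqref{eq:leibniz} for $xy$. We call $M$ {\bf acyclic} if each of its cycles is a boundary.

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}
We first deduce the theorem from the following proposition. In it, $\cA$ is regarded as a DG module over itself by left multiplication.

\begin{proposition}
\label{prp:main}
A DGA $(\cA,\partial)$ with action filtration is a DG submodule of an acyclic DG module $(M,d)$ with $d(M)\subset\cA$.
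\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $y\in\cA$ and $v\in M$ we have
\[ \partial(y)v=d(yv)-(-1)^{|y|}y\,dv\in\cA. \]
Since $\cA$ is a submodule of $M$, it follows that $\cI M\subset\cA$. Since $M$ is acyclic, there is an $e\in M$ with $de=1$.

Let $x\in\cI$ be a cycle. The ideal $\cI$ is graded, so we may assume that $x$ is homogeneous. Then $xe\in\cA$, and
\[ \partial(xe)=d(xe)=(-1)^{|x|}x. \]
Thus $x$ is a boundary in $\cA$.
\end{proof}

\subsection{The proof of Proposition \ref{prp:main}}
Choose homogeneous cycles $z_j\in\cA$, $j\in J$, whose classes form a $\kk$-basis of $H(\cA,\partial)$. Define a complex of vector spaces by
\[ M:=\cA\oplus\bigoplus_{j\in J}\kk e_j, \qquad |e_j|=|z_j|+1, \qquad d|_{\cA}=\partial, \qquad de_j=z_j. \]
Clearly $d(M)\subset\cA$. The classes $[z_j]$ are linearly independent, so every cycle of $M$ lies in $\cA$. They span $H(\cA,\partial)$, so every such cycle is a boundary in $M$. Hence $M$ is acyclic.

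We show by induction on $i$ that $M$ can be made a DG module over $\cA^i$, with $\cA^i$ acting on $\cA\subset M$ by left multiplication. For $i=0$ there is nothing to prove. Suppose that this has been done for $\cA^{i-1}$, and write $a=a_i$. By \eqref{eq:triangular}, the element
\[ w_j:=\partial(a)e_j+(-1)^{|a|}az_j\in M \]
is already defined. It has degree $|a|+|z_j|$. The Leibniz rules for $\cA^{i-1}$ acting on $M$ and for the product in $\cA$ give
\[ dw_j=(-1)^{|a|-1}\partial(a)z_j+(-1)^{|a|}\partial(a)z_j=0. \]
Since $M$ is acyclic, $w_j$ has a primitive of degree $|a|+|e_j|$. Define $ae_j$ to be such a primitive, and let $a$ act on $\cA$ by left multiplication.

The algebra $\cA^i$ is free, so this choice of a linear operator for $a$ extends the action of $\cA^{i-1}$ to an action of $\cA^i$. The rule \eqref{eq:leibniz} holds for $x=a$: for $v\in\cA$ it is the Leibniz rule of $\cA$, and for $v=e_j$ it is the equation $d(ae_j)=w_j$. It holds for the earlier generators by the induction hypothesis. So $M$ is a DG module over $\cA^i$, and the case $i=m$ is the proposition. \qed

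\begin{remark}
Finite generation is not needed. By transfinite induction, the same proof applies whenever the generators can be well-ordered so that the differential of each involves only earlier ones.
\end{remark}

\end{document}
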